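\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\X{{\mathbb X}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Pz}{\mathcal{P}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{A Short Proof of the Stability of Super-Ricci Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sturm's theorem that averaged super-$N$-Ricci flows of metric measure spaces are stable under $\D_I$-convergence. A time-dependent family of measures is treated as one measure on space-time. A single application of the variational formula for the entropy then controls both its entropy and its position in the limit.

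The proof needs no curvature bound for the time slices and no semicontinuity of the weights. The uniform bound on the weights is relaxed to convergence of the total masses, and an example shows that it cannot simply be dropped.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent{\bf A.\ }
Super-Ricci flows are the solutions of the inequality $\Ric_{g_t}\ge-\frac12\partial_tg_t$. McCann and Topping \cite{MT} characterized them by optimal transport. Sturm \cite{St3} extended the notion to time-dependent metric measure spaces (`mm-spaces') by means of a dynamic convexity of the entropy; see \cite{KS,Sur} for later developments. The central result of \cite{St3}, Theorem 3.3 there, says that an integrated form of this convexity passes to limits, as synthetic Ricci bounds do in the static case \cite{LV,St1}. Our aim is a short proof of this result.

\bigskip

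\noindent{\bf B.\ }
Fix a bounded, left open interval $I$ with midpoint $T$, a number $L>0$, a modulus of continuity $\omega$, and a nonnegative $\lambda\in L^1_{loc}(I)$. Let $\X_I(L,\omega)$ be the class of all $(X,d_t,f_t,m)_{t\in I}$ where
\begin{itemize}
\item $X$ is compact and the $d_t$ are geodesic metrics inducing its topology, with $d_t\le L$ and $|d_t-d_s|\le\omega(|t-s|)$;
\item $m$ is a Borel probability measure and $f$ is a bounded Borel function on $I\times X$.
\end{itemize}
The measure at time $t$ is $m_t=e^{-f_t}m$. As in \cite{St3}, one may take $m$ to be the normalization of $m_T$. The class used in \cite{St3} is the subclass in which each $f_t$ is lower semicontinuous and each slice $(X,d_t,m_t)$ satisfies CD$(-K,\infty)$.

A sequence $(X^n,d^n_t,f^n_t,m^n)_{t\in I}$ is \emph{$\D_I$-convergent} to $(X,d_t,f_t,m)_{t\in I}$ if there are couplings $q^n$ of $m$ and $m^n$, and pseudo-metrics $\hat d^n_t$ on $X\sqcup X^n$ which extend $d_t$ and $d^n_t$ and are measurable in $t$, such that
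\begin{equation}\label{conv}
\int_I\int_{X\times X^n}\Big[\hat d^n_t(x,y)^2+|f_t(x)-f^n_t(y)|\Big]\,dq^n(x,y)\,dt\to0.
\end{equation}

Write $S_t=\Ent(\cdot|m_t)$, and let $W_t$ be the $L^2$-Wasserstein distance for $d_t$. The set $\Dom(S)$ of probability measures with finite entropy does not depend on $t$. For $J=(r,s]$ with $r<s$ in $I$, let $\tau$ be the normalized Lebesgue measure on $J$. Let $\Pz_J(X)$ be the set of Borel families $\mu=(\mu_t)_{t\in J}$ of probability measures, modulo $\tau$-null sets, and put
$$S_J(\mu)=\int S_t(\mu_t)\,d\tau,\qquad W_J^2(\mu,\nu)=\int W_t^2(\mu_t,\nu_t)\,d\tau .$$
A single measure is regarded as a constant family. To a pair $\mu^0,\mu^1\in\Dom(S)$ we attach the numbers
$$\Delta=S_J(\mu^1)-S_J(\mu^0),\quad
\Lambda=\int\lambda_tW_t^2(\mu^0,\mu^1)\,d\tau,\quad
R=\frac{W_r^2(\mu^0,\mu^1)-W_s^2(\mu^0,\mu^1)}{2(s-r)}.$$
Finally, let $\Phi_{N'}(u)=u+u^2/N'$ for $u\ge-N'/2$, continued as a constant for smaller $u$, and let $\Phi_\infty(u)=u$. These functions are nondecreasing.

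\begin{definition}[{\cite[Def.\ 2.20]{St3}}]\label{def}
Let $N\in[1,\infty]$. The space $(X,d_t,f_t,m)_{t\in I}$ is a \emph{$\lambda$-averaged super-$N$-Ricci flow} if for every $J$ any two $\mu^0,\mu^1\in\Dom(S)$ are joined by a $W_J$-geodesic $(\mu^a)_{a\in[0,1]}$ along which the differences
$$u_a=S_J(\mu^0)-S_J(\mu^a),\qquad v_a=S_J(\mu^1)-S_J(\mu^{1-a})$$
satisfy
\begin{equation}\label{srf}
\Phi_{N'}(u_a)+\Phi_{N'}(v_a)\ge aR-a^2\Lambda+\frac a{N'}\Delta^2
\end{equation}
for all $a\in(0,\frac12]$ and all $N'\in[N,\infty]$ with $N'\ge2a(|\Delta|+\Lambda)$. We call such $N'$ \emph{admissible}.
\end{definition}

\bigskip

\noindent{\bf C.\ }
The result is the following.

\begin{theorem}[Stability]\label{main}
Let $N\in[1,\infty]$, and let $\lambda$-averaged super-$N$-Ricci flows $(X^n,d^n_t,f^n_t,m^n)_{t\in I}$ be $\D_I$-convergent to $(X,d_t,f_t,m)_{t\in I}$ within $\X_I(L,\omega)$. Assume that the weights $f^n$ are uniformly bounded or, more generally, that
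\begin{equation}\label{mass}
\int_Im^n_t(X^n)\,dt\to\int_Im_t(X)\,dt.
\end{equation}
Then the limit is a $\lambda$-averaged super-$N$-Ricci flow.
\end{theorem}

As in \cite{St3}, compactness follows; see Corollary \ref{compact}. The formulation above makes explicit two points which are implicit in \cite{St3}.

\emph{The weights.} They are required to be bounded in \cite{St3}, and step (v) of the proof there needs a bound independent of $n$. A common lower bound already implies \eqref{mass}. If boundedness is only asked of each $f^n$ separately, the assertion is false, even with the curvature bound (Example \ref{ex}).

\emph{The function $\Phi_{N'}$.} In \cite{St3} it is written as $u+u^2/N'$. The restriction on $N'$ serves to keep its arguments in $[-N'/2,\infty)$, where it is increasing; see Lemma 1.19 and step (vii) of the proof there. We have built this into the definition. It makes no difference for $N=\infty$, nor under the semiconvexity on which that lemma relies. Suppose, however, that $N<\infty$, that the parabola is used on all of $\R$, and that no such semiconvexity is assumed. Then we obtain the limit inequality only for admissible $N'\ge2\sqrt a\,|\Delta|$ (Proposition \ref{parabola}). We do not know whether it holds for the remaining $N'$, and the argument of \cite{St3} does not cover them either.

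\bigskip

\noindent{\bf D.\ }
Every stability proof of this kind, beginning with \cite{LV,St1}, lifts the endpoints to $X^n$, joins them there, and takes a limit of the geodesics. Moving densities through a coupling of the reference measures is due to Sturm \cite[Lemma 4.19]{St1}. Semicontinuity of the entropy by convex duality is used by Lott and Villani \cite{LV}. The two steps are phrased as $\Gamma$-convergence in \cite{Gi} and \cite[Prop.\ 4.7]{GMS}, and our Lemmas \ref{lift} and \ref{limit} are space-time versions of them. Erbar and Kopfer \cite{EK} adapt the reasoning of \cite{St3} to limits of graphs. Bamler's compactness theory \cite{Ba} concerns a different notion of flow and of convergence.

The difficulty in the dynamic case is that the weights converge only in $L^1$, and the distances only on average in time. In \cite{St3} it is met by comparing $\D_I$ with the static distance on each slice, bounding the densities of the geodesics by Rajala's theorem \cite{Ra}, and passing to the limit slice by slice. This is where the curvature bound and the semicontinuity of $f_t$ enter.

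We replace all of this by one inequality, \eqref{key} below. It is the Donsker--Varadhan formula \cite{DV} on $J\times X\times X^n$, tested with $\varphi+\beta(\hat d^n)^2$. It asks only for bounded entropy, and \eqref{srf} supplies that by itself. The proof of Theorem \ref{main} consists of Sections 1 and 2.1 and uses no result of \cite{St3}.

\bigskip

\emph{Preliminary remarks.} Upper indices $n$ mark objects belonging to $X^n$. We fix a free ultrafilter on $\N$ and write $\Lim$ for the limit along it. This limit exists for every sequence in a compact Hausdorff space, which saves us from choosing subsequences that depend on $a$.

\section{Entropy and Transport in Space-Time}

\subsection{A Single Space}

We use two standard facts about a compact metric space $Z$.
\begin{itemize}
\item For a probability measure $\mu$ and a finite measure $\mathfrak n\ne0$ on $Z$,
\begin{equation}\label{dv}
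\Ent(\mu|\mathfrak n)=\sup_\varphi\Big[\int\varphi\,d\mu-\log\int e^\varphi\,d\mathfrak n\Big].
\end{equation}
The supremum is the same over continuous and over bounded Borel functions \cite[Lemma 1.4.3]{DE}.
\item For a continuous cost on $Z\times Z$, an optimal coupling can be chosen as a measurable function of its two marginals \cite[Cor.\ 5.22]{Vi}.
\end{itemize}

Fix $J=(r,s]$ and put $\bar J=[r,s]$. We identify $\mu\in\Pz_J(X)$ with the measure $\mu_t(dx)\,\tau(dt)$. By disintegration, $\Pz_J(X)$ becomes the set of probability measures on $\bar J\times X$ with first marginal $\tau$. This set is weakly compact, and
$$S_J(\mu)=\Ent\big(\mu\,\big|\,e^{-f}\,\tau\otimes m\big).$$

\begin{lemma}\label{lsc}
$W_J$ is weakly lower semicontinuous on $\Pz_J(X)\times\Pz_J(X)$.
\end{lemma}

\begin{proof}
The function $d_t^2(x,x')$ is continuous on $\bar J\times X\times X$. Consider the measures $\gamma$ on this space with $(t,x)$-marginal $\mu$ and $(t,x')$-marginal $\nu$. Disintegration gives $\int d^2\,d\gamma\ge W_J^2(\mu,\nu)$. Equality is attained by a measurable choice of $d_t$-optimal couplings of $\mu_t$ and $\nu_t$: apply the second fact to $\delta_t\otimes\mu_t$ and $\delta_t\otimes\nu_t$ on $\bar J\times X$. Hence $\{W_J\le c\}$ is the image of the compact set $\{\gamma\in\Pz_J(X\times X):\int d^2\,d\gamma\le c^2\}$ under the continuous map to the two marginals.
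\end{proof}

\subsection{Converging Spaces}

Now assume \eqref{conv} and \eqref{mass}. Replacing $\hat d^n_t$ by $\min\{\hat d^n_t,L\}$, we may suppose $\hat d^n_t\le L$. Let $\hat W^n_t$ and $\hat W^n_J$ be the transport pseudo-distances on $X\sqcup X^n$ built from $\hat d^n_t$. They extend those of $X$ and of $X^n$.

Put $Q^n=\tau\otimes q^n$, and regard $f=f_t(x)$, $f^n=f^n_t(y)$ and $\hat d^n=\hat d^n_t(x,y)$ as functions on $\bar J\times X\times X^n$. Then
\begin{equation}\label{small}
\epsilon_n:=\int\big[(\hat d^n)^2+|f-f^n|\big]\,dQ^n\to0,\qquad
\int\big|e^{-f^n}-e^{-f}\big|\,dQ^n\to0 .
\end{equation}
The first assertion comes from \eqref{conv}. For the second, integrate
$$\big|e^{-f^n}-e^{-f}\big|\le\big(e^{-f^n}-e^{-f}\big)+2e^{-f}\,|f-f^n|$$
over $I\times X\times X^n$ and use \eqref{mass} and \eqref{conv}. Note also that if $f,f^n\ge-C$, then $|e^{-f^n}-e^{-f}|\le e^C|f-f^n|$, so that \eqref{mass} is automatic.

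By \eqref{dv} with $\varphi=0$ and by \eqref{small}, the functionals $S^n_J$ are bounded below uniformly in $n$.

\begin{lemma}\label{lift}
For each $\mu\in\Dom(S)$ there are $\mu^n\in\Dom(S^n)$, independent of $t$, with
$$\hat W^n_J(\mu,\mu^n)\to0,\qquad\limsup_nS^n_J(\mu^n)\le S_J(\mu).$$
\end{lemma}

\begin{proof}
Write $\mu=\rho m$ and choose $k_n\to\infty$ with $k_n\epsilon_n\to0$. Let $\rho_n=c_n\min\{\rho,k_n\}$, where $c_n\to1$ is the normalizing constant. By dominated convergence, $S_J(\rho_nm)\to S_J(\mu)$ and $\rho_nm\to\mu$ in total variation, hence also in $W_J$.

Let $\mu^n$ be the second marginal of $\rho_n(x)\,q^n(dx,dy)$. Its density with respect to $m^n$ is a conditional expectation of $\rho_n$, so $\Ent(\mu^n|m^n)\le\Ent(\rho_nm|m)$ by Jensen's inequality. Since $\rho_n\le c_nk_n$, we get
$$S^n_J(\mu^n)\le S_J(\rho_nm)+c_nk_n\epsilon_n,\qquad
\hat W^n_J(\rho_nm,\mu^n)^2\le c_nk_n\epsilon_n .$$
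Both claims follow.
\end{proof}

\begin{lemma}\label{limit}
To each sequence $\nu^n\in\Pz_J(X^n)$ with $\sup_nS^n_J(\nu^n)<\infty$ one can assign a limit $\nu\in\Pz_J(X)$ such that
\begin{itemize}
\item[(a)] $S_J(\nu)\le\Lim S^n_J(\nu^n)$;
\item[(b)] $W_J(\nu,\sigma)\le\Lim W^n_J(\nu^n,\sigma^n)$ for any other such sequence $(\sigma^n)$ with limit $\sigma$;
\item[(c)] $W_J(\nu,\mu)\le\Lim\hat W^n_J(\nu^n,\mu)$ for each $\mu\in\Pz_J(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\nu^n=\rho^n\,\tau\otimes m^n$ and put $\pi^n=\rho^n(t,y)\,Q^n$. The $(t,y)$-marginal of $\pi^n$ is $\nu^n$. Let $\tilde\nu^n\in\Pz_J(X)$ be its $(t,x)$-marginal, and define $\nu=\Lim\tilde\nu^n$.

We have $\Ent(\pi^n|e^{-f^n}Q^n)=S^n_J(\nu^n)$. For continuous $\varphi$ on $\bar J\times X$ and $\beta\ge0$, formula \eqref{dv} therefore gives
\begin{equation}\label{key}
\int\varphi\,d\tilde\nu^n+\beta\int(\hat d^n)^2\,d\pi^n
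\le S^n_J(\nu^n)+\log\int e^{\varphi+\beta(\hat d^n)^2}\,e^{-f^n}\,dQ^n .
\end{equation}
By \eqref{small} and the boundedness of $\varphi$, $f$ and $\hat d^n$, the last integral converges to $\int e^{\varphi-f}\,d(\tau\otimes m)$, whatever the value of $\beta$.

Take $\beta=0$, apply $\Lim$, and take the supremum over $\varphi$. By \eqref{dv} this is (a).

Next take $\varphi=0$. Then $\limsup_n\int(\hat d^n)^2d\pi^n\le C/\beta$ for all $\beta>0$, with $C$ independent of $\beta$. Hence $\hat W^n_J(\tilde\nu^n,\nu^n)\to0$, and the triangle inequality yields
$$W_J(\tilde\nu^n,\tilde\sigma^n)\le W^n_J(\nu^n,\sigma^n)+o(1),\qquad
W_J(\tilde\nu^n,\mu)\le\hat W^n_J(\nu^n,\mu)+o(1).$$
Now (b) and (c) follow from Lemma \ref{lsc}.
\end{proof}

\section{Stability and Compactness}

\subsection{The Stability Result}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $J=(r,s]$ and $\mu^0,\mu^1\in\Dom(S)$. Choose $\mu^{n,0},\mu^{n,1}$ by Lemma \ref{lift}, and let $\Delta_n,\Lambda_n,R_n$ be the numbers attached to this pair.

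\medskip

(i) \emph{The distances.} For a.e.\ $t$,
$$\big|W^n_t(\mu^{n,0},\mu^{n,1})-W_t(\mu^0,\mu^1)\big|\le\hat W^n_t(\mu^0,\mu^{n,0})+\hat W^n_t(\mu^1,\mu^{n,1}),$$
and the right-hand side tends to $0$ in $L^2(\tau)$. As functions of $t$, both distances on the left have modulus of continuity $\omega$, by Minkowski's inequality. So the convergence is uniform on $[r,s]$. In particular,
$$R_n\to R,\qquad\Lambda_n\to\Lambda,\qquad W^n_J(\mu^{n,0},\mu^{n,1})\to W_J(\mu^0,\mu^1).$$

\medskip

(ii) \emph{The geodesic.} Let $(\mu^{n,a})_{a\in[0,1]}$ be the geodesic provided by Definition \ref{def}. For $N'=\infty$, inequality \eqref{srf} reads
$$S^n_J(\mu^{n,a})+S^n_J(\mu^{n,1-a})\le S^n_J(\mu^{n,0})+S^n_J(\mu^{n,1})-aR_n+a^2\Lambda_n .$$
The right-hand side is bounded above in $n$, and both terms on the left are bounded below. Thus, for every $a\in[0,1]$, the number $h(a)=\Lim S^n_J(\mu^{n,a})$ is finite, and Lemma \ref{limit} assigns a limit $\mu^a$ to the sequence $(\mu^{n,a})_n$.

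By (c), the limits for $a=0,1$ are the given measures. By (b) and step (i),
$$W_J(\mu^a,\mu^b)\le|a-b|\,W_J(\mu^0,\mu^1)\qquad\text{for all }a,b\in[0,1],$$
so $(\mu^a)$ is a $W_J$-geodesic. By (a) we have $S_J(\mu^a)\le h(a)$ for all $a$, and by Lemma \ref{lift} equality holds for $a=0,1$. Consequently $\Lim\Delta_n=\Delta$, and
$$u':=h(0)-h(a)\le u_a,\qquad v':=h(1)-h(1-a)\le v_a .$$

\medskip

(iii) \emph{The inequality.} Let $a\in(0,\frac12]$ and let $N'$ be admissible. Then $N'_n=\max\{N',2a(|\Delta_n|+\Lambda_n)\}$ is admissible on $X^n$, and $\Lim N'_n=N'$. Applying $\Lim$ to \eqref{srf} on $X^n$ gives
\begin{equation}\label{prime}
\Phi_{N'}(u')+\Phi_{N'}(v')\ge aR-a^2\Lambda+\frac a{N'}\Delta^2 .
\end{equation}
Since $\Phi_{N'}$ is nondecreasing, \eqref{srf} follows.
\end{proof}

\subsection{The Compactness Result}

Consider the additional bounds, for all $s,t,x,y$,
\begin{equation}\label{equi}
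\begin{gathered}
d_t\le L\,d_s,\qquad|f_t|\le L,\\
|f_t(x)-f_t(y)|\le\omega(d_t(x,y)),\qquad|f_t(x)-f_s(x)|\le\omega(|t-s|).
\end{gathered}
\end{equation}

\begin{corollary}[Compactness]\label{compact}
Let a sequence of $\lambda$-averaged super-$N$-Ricci flows in $\X_I(L,\omega)$ satisfy \eqref{equi}, and let the spaces $(X^n,d^n_T)$ be uniformly totally bounded. Then a subsequence is $\D_I$-convergent to a $\lambda$-averaged super-$N$-Ricci flow in $\X_I(L,\omega)$ satisfying \eqref{equi}. A uniform bound {\rm CD}$(-K,N_0)$, $N_0\le\infty$, for the slices is inherited by the limit.
\end{corollary}

For measures of full support, uniform total boundedness follows from a curvature-dimension bound with $N_0<\infty$, by the Bishop--Gromov inequality \cite{St2}. This is the setting announced in the introduction of \cite{St3}. For $N=\infty$ a bound CD$(-K,\infty)$ is not enough, as the static unit spheres of growing dimension show.

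\begin{proof}
The functions $d^n$ and $f^n$ are uniformly bounded, and equicontinuous with respect to $|t-s|+d^n_T$. Apply Gromov's compactness theorem and the theorems of Arzel\`a--Ascoli and Prokhorov for varying spaces \cite[Ch.\ 27]{Vi}. Along a subsequence we obtain a compact space $(X,d_T)$, Borel $\delta_n$-isometries $p_n:X^n\to X$ with $\delta_n\to0$, a weak limit $m$ of $(p_n)_\sharp m^n$, and continuous functions $d$ and $f$ with
$$|d^n_t(y,y')-d_t(p_ny,p_ny')|\le\delta_n,\qquad|f^n_t(y)-f_t(p_ny)|\le\delta_n$$
for all $t,y,y'$. All the assumed bounds pass to the limit, so each $d_t$ is a metric equivalent to $d_T$. Every slice converges in the measured Gromov--Hausdorff sense. Hence $d_t$ is geodesic, and curvature-dimension bounds carry over by their static stability \cite{LV,St1,St2}.

Couple the metrics by
$$\hat d^n_t(x,y)=\delta_n+\inf_{z\in X^n}\big[d_t(x,p_nz)+d^n_t(z,y)\big]\le\delta_n+L\,d_T(x,p_ny).$$
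Since $(p_n)_\sharp m^n\to m$, there are couplings $q^n$ with $\int d_T(x,p_ny)^2\,dq^n\to0$. Then \eqref{conv} holds, and Theorem \ref{main} applies.
\end{proof}

\section{Appendix: On the Formulation of the Theorem}

Nothing in this section is needed for the proofs above.

\subsection{Loss of Mass}

\begin{example}\label{ex}
Let $I=(-2,2]$, $X^n=X=[0,1]$, $m^n=m=dx$, and $\theta_t=\min\{\max\{t,0\},1\}$. Put
$$E_n=\bigcup_{j=0}^{n-1}\Big[\frac jn,\frac jn+\frac1{n^2}\Big],\qquad
\ell^n_t(x)=1+\theta_t\,nx\,1_{E_n}(x).$$
Let $d^n_t$ have length element $\ell^n_t\,dx$, and let $f^n_t=-\log\ell^n_t$. Each $f^n$ is bounded and lower semicontinuous in $x$. Every slice is a Euclidean interval with its Lebesgue measure, so $u_a+v_a\ge0$. The metrics are nondecreasing in $t$, so $R\le0$. These spaces are therefore averaged super-Ricci flows with $\lambda=0$ and $N=\infty$.

The metrics $d^n_t$ converge uniformly to the metric $d_t$ with length element $(1+\theta_tx)\,dx$, and $\int|f^n_t|\,dx\le\frac1n\log(1+n)$. So the spaces are $\D_I$-convergent to $(X,d_t,0,dx)$. In the arc length $z=x+\theta_tx^2/2$, the limit measure is $e^{-V_t}dz$ with
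$$V_t(z)=\tfrac12\log(1+2\theta_tz),\qquad V_t''\ge-2 .$$
Thus all spaces, including the limit, belong to the class of \cite{St3} with $K=L=2$ and $\omega(r)=r$.

On $J=(1,2]$ the limit is static and $V_t$ is strictly concave. Let $\mu^0,\mu^1$ be uniform in $z$ on two different intervals of equal length. Their only midpoint is the halfway translate, and it gives $u_{1/2}+v_{1/2}<0=R=\Lambda$. So the limit is not an averaged super-Ricci flow. Here \eqref{mass} fails, since $m^n_t(X)\to1+\theta_t/2$ while $m_t(X)=1$.
\end{example}

\subsection{The Decreasing Branch of the Parabola}

Let $P_{N'}(u)=u+u^2/N'$ on all of $\R$. Since $P_{N'}\ge\Phi_{N'}$, inequality \eqref{srf} implies its version with $P_{N'}$.

\begin{proposition}\label{parabola}
In Theorem \ref{main}, assume only that the $X^n$ satisfy \eqref{srf} with $P_{N'}$ in place of $\Phi_{N'}$. Then the limit geodesic satisfies the same inequality
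\begin{itemize}
\item[(i)] for all admissible $N'\ge2\sqrt a\,|\Delta|$, in particular for $N'=\infty$;
\item[(ii)] for all admissible $N'$, provided that $S^n_t$ is $(-2\lambda_t)$-convex along the geodesics chosen in $X^n$, for a.e.\ $t$.
\end{itemize}
\end{proposition}

\begin{proof}
The proof of Theorem \ref{main} is unchanged up to \eqref{prime}, which now holds with $P_{N'}$.

(i) The case $N'=\infty$ is clear, so let $N'<\infty$. Let $u''$ and $v''$ minimize $P_{N'}$ on $[u',u_a]$ and $[v',v_a]$, respectively. It suffices to prove the inequality for $(u'',v'')$. If this pair equals $(u',v')$, we are done. Otherwise, say $u''>u'$. Then $u''\le-N'/2$, and so $(u'')^2\ge a\Delta^2$. Moreover $u''+v''\ge u'+v'\ge aR-a^2\Lambda$, by \eqref{prime} with $N'=\infty$. These two estimates give the claim.

(ii) The convexity assumption gives $u',v'\ge-a(|\Delta|+\Lambda)\ge-N'/2$, and $P_{N'}$ is increasing on $[-N'/2,\infty)$.
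\end{proof}

\begin{remark}
In \cite{St3} the theorem is applied to super-$N$-Ricci flows with RCD slices and lower log-Lipschitz control $\lambda$. These also satisfy Definition \ref{def}. Indeed, with $w=\Delta+u_a-v_a$, the proof of \cite[Prop.\ 2.22]{St3} gives the first of the inequalities
$$u_a+v_a-aR+a^2\Lambda\ge\frac{a\,w^2}{N(1-2a)}\ge\frac a{N'}\big[2\Delta w-(1-2a)\Delta^2\big].$$
(For $a=\frac12$ we have $w=0$, and the middle term is read as $0$.) Now bound $\Phi_{N'}(u_a)$ and $\Phi_{N'}(v_a)$ from below by the tangents of $\Phi_{N'}$ at $-a\Delta$ and $a\Delta$, respectively. Both points lie in $[-N'/2,\infty)$, and the result is \eqref{srf}.
\end{remark}

\end{document}
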